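\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\tr}{tr}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Generic nondegeneracy of the Hodge Laplacian]{A short proof of the generic nondegeneracy of the Hodge Laplacian on 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso and Peralta-Salas proved that, for a residual set of $C^r$ metrics on a closed $3$-manifold ($r\geq2$), the nonzero eigenvalues of the Hodge Laplacian are simple and their eigenforms of degree $1$ and $2$ have isolated zeros. We derive both facts from a single formula for the first variation of the Laplacian on $1$-forms. The proof uses neither infinite-dimensional transversality nor Uhlenbeck's theorem on the scalar Laplacian.
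\end{abstract}
\maketitle

\section{Introduction and statement of results}

Multiple eigenvalues of the scalar Laplacian on a closed manifold are exceptional: by a theorem of Uhlenbeck~\cite{Uh76}, a generic metric has none. Differential forms behave differently, since in even dimension the nonzero eigenvalues of middle degree always come in pairs~\cite{Mi80}. In dimension three, however, Enciso and Peralta-Salas~\cite{EP12} established generic simplicity in every degree.

There is a parallel question about zero sets. Uhlenbeck showed that scalar eigenfunctions are generically Morse, and it is shown in~\cite{EP12} that eigenforms of degree $1$ on a $3$-manifold generically have only hyperbolic zeros. For the Beltrami operator $*d$, statements of this kind had been put forward by Etnyre and Ghrist~\cite{EG05}, whose argument is discussed in~\cite[Section~3]{EP12}. The result on zeros has recently been applied to contact topology~\cite{CK26}.

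The aim of this note is to give a short, self-contained proof of the main theorem of~\cite{EP12}. Recall that a zero $x$ of a $C^1$ $1$-form $u$ is \emph{nondegenerate} if $\nabla u(x)$ is invertible, and \emph{hyperbolic} if $\nabla u(x)$ has no eigenvalue on the imaginary axis.

\begin{theorem}[Enciso and Peralta-Salas]\label{T.main}
Let $M$ be a closed, connected, oriented $3$-manifold and let $r\geq2$ be an integer. There is a residual set $\Ga$ of $C^r$ metrics on $M$ whose Hodge Laplacians have the following properties.
\begin{enumerate}
\item[(i)] Each nonzero eigenvalue on $1$-forms is simple, and every zero of its eigenform is hyperbolic.
\item[(ii)] Each eigenvalue on functions is simple, and every nonconstant eigenfunction is Morse.
\item[(iii)] No nonzero eigenvalue occurs both on functions and on co-closed $1$-forms.
\end{enumerate}
Consequently, the nonzero eigenvalues on $p$-forms are simple for $0\leq p\leq3$, and their eigenforms have isolated zeros for $p=1,2$.
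\end{theorem}

Orientability is a standing assumption in~\cite{EP12}, and connectedness is implicit in~(ii). The former is removed in Remark~\ref{R.nonor}.

Let us compare the two proofs. The original one applies the Sard--Smale theorem twice to the Beltrami operator, on a bundle of co-exact forms over the space of metrics. It then invokes Uhlenbeck's theorem for exact forms, and makes two further perturbations to separate the three resulting families of eigenvalues. Here we work with one elliptic operator on one fixed space, the Laplacian on all $1$-forms. Its first variation is represented by an explicit symmetric tensor $T(u,v)$. If an eigenvalue cannot be split, then $T(u,u)=T(v,v)$ and $T(u,v)=0$ for orthonormal eigenforms $u,v$. If the value of an eigenform $u$ at one of its zeros cannot be moved in every direction, then $T(u,G)=0$ for a Green function $G$. Each possibility is excluded in a few lines, and the ordinary Sard theorem completes the proof.

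Several of the ideas have earlier sources. Splitting eigenvalues by first-order perturbation goes back to Albert~\cite{Al75} and, for metrics, to Bleecker and Wilson~\cite{BW80} and Bando and Urakawa~\cite{BU83}. It is used in~\cite[Section~4]{EP12} to separate the three families. Perturbative treatments of the Beltrami operator are due to Gier and Hislop~\cite{GH16} in dimension five and to Kepplinger~\cite{Ke22} in dimension three. The latter, which does not address the nondegeneracy of zeros, obtains simplicity even along generic paths of metrics by extending a theorem of Teytel. Testing the variation of an eigenfunction against a Green function is an idea from~\cite{Uh76}, which Hermann~\cite{He14} adapted to eigenspinors. What this note adds is the joint treatment of exact and co-exact forms through $T$, and the short arguments that exclude the two possibilities above.

Section~\ref{S.lemmas} recalls the classical tools and computes $T$. Section~\ref{S.one} contains the two density results, and Theorem~\ref{T.main} is deduced in Section~\ref{S.Hodge}.

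\section{Some preliminary lemmas}\label{S.lemmas}

The set $\cG$ of $C^r$ metrics on $M$ is open in a Banach space, and the smooth metrics are dense in it. Given a metric $g$, we write $a\cdot b$ for the pointwise inner product and $\lan\,,\ran$ for the $L^2$ product, and we identify $2$-tensors with endomorphisms. The symmetric product $a\odot b:=\frac12(a\otimes b+b\otimes a)$ of two covectors has rank at most $2$, and it vanishes only if $a$ or $b$ does. The operator $C:=*d$ on $1$-forms is formally self-adjoint, and the Laplacian on $1$-forms satisfies
\[
\De=C^2+d\de\,,\qquad Cd=0\,,\qquad \de C=0\,.
\]

In coordinates, $\De_g$ equals $-g^{ij}\partial_i\partial_j$ plus lower order terms whose coefficients are smooth functions of the $2$-jet of $g$. Standard elliptic theory~\cite[Chapters~8 and~9]{GT} therefore applies to every $g\in\cG$. The operator $\De_g$ is nonnegative and self-adjoint, with domain $H^2$ and compact resolvent. Its eigenforms lie in $W^{2,4}\subset C^1$, and are smooth if $g$ is. Moreover, $\De_g-z:W^{2,4}\to L^4$ is invertible unless $z$ is an eigenvalue.

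The operators $d,\de,C,*$ send eigenforms to eigenforms with the same eigenvalue, or to zero. (For $C^2$ metrics, one checks the weak equation $\lan\alpha,\De\vp\ran=\mu\lan\alpha,\vp\ran$, $\vp\in H^2$, by integrating by parts, and uses self-adjointness.) If $\mu>0$, the identity $\mu u=d\de u+C^2u$ thus splits the $\mu$-eigenspace on $1$-forms orthogonally into closed and co-closed forms. If $\mu$ is also simple, its eigenform satisfies
\begin{equation}\label{type}
Cu=\la u\,,\qquad\text{with $\la=0$ ($u$ closed) or $\la^2=\mu$ ($u$ co-closed).}
\end{equation}

Let $\mu_1(g)\leq\mu_2(g)\leq\cdots$ be the eigenvalues on $1$-forms, repeated according to multiplicity. Their dependence on $g$ is described by classical perturbation theory.

\begin{lemma}\label{L.pert}
Each $\mu_k$ is continuous on $\cG$. Let $\mu$ be an eigenvalue of $\De_g$ of multiplicity $m$, and let $\gamma$ be a small circle centered at $\mu$. For $\bar g$ near $g$, exactly $m$ eigenvalues of $\De_{\bar g}$ lie inside $\gamma$, counting multiplicity. The projection onto the sum of their eigenspaces,
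\[
\Pi(\bar g):=\frac1{2\pi i}\oint_\gamma(z-\De_{\bar g})^{-1}\,dz\,,
\]
depends smoothly on $\bar g$ as a bounded operator $L^4\to W^{2,4}$.
\end{lemma}

\begin{proof}
As a bounded operator $H^2\to L^2$ or $W^{2,4}\to L^4$, $\De_{\bar g}$ depends smoothly on $\bar g$. Hence so does its resolvent, in both norms. The remaining assertions are the stability of finite systems of eigenvalues~\cite[Section~IV.3.5]{Ka}.
\end{proof}

Let $b$ be the first Betti number of $M$. For smooth $g$, the Hodge theorem says that $\mu_k(g)>0$ exactly when $k>b$. By continuity, $\mu_k$ vanishes on all of $\cG$ for $k\leq b$.

Next we compute the variation of $\De$. A dot denotes the derivative at $t=0$ along $g+th$, where the metric $g$ and the symmetric tensor $h$ are smooth. Set
\[
B:=\tfrac12(\tr h)\,g-h\,.
\]
Since $h=(\tr B)\,g-B$, any smooth symmetric tensor $B$ arises in this way from an $h$ with the same support.

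\begin{lemma}\label{L.var}
If $u$ is a smooth $1$-form and $v\in L^2$ is smooth near the support of $h$, then $\lan\dot\De u,v\ran=\int_M B\cdot T(u,v)$, where
\begin{equation}\label{T}
T(u,v):=u\odot d\de v-C^2u\odot v-Cu\odot Cv-(\de u)(\de v)\,g\,.
\end{equation}
\end{lemma}

\begin{proof}
The volume form has derivative $\frac12(\tr h)\,\mathrm{vol}=(\tr B)\,\mathrm{vol}$. Differentiating $\alpha\wedge*\beta=g^{ij}\alpha_i\beta_j\,\mathrm{vol}$ then gives $\dot*=*B$ on $1$-forms. As $**=1$, we get $\dot*=-B*$ on $2$-forms and $\dot*=-(\tr B)*$ on $3$-forms. On $1$-forms $\de=-{*d*}$, so $\dot C=-BC$ and $\dot\de=\de B-(\tr B)\de$. Therefore
\[
\dot\De u=d\de(Bu)-BC^2u-C(BCu)-d\big((\tr B)\,\de u\big)\,.
\]
Pair this with $v$ and integrate by parts.
\end{proof}

Two more classical facts will be needed for the study of zeros. The first is \emph{unique continuation}~\cite{Ar57,Ka88}: for a smooth metric, a function or form that solves $\De\alpha=\mu\alpha$ on a connected open set is either identically zero or nonzero on a dense subset. The second is the following.

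\begin{lemma}\label{L.point}
A distribution of class $H^{-2}$ on a $3$-manifold that is supported at a point is a multiple of the Dirac mass. If it is of class $H^{-1}$, it is zero.
\end{lemma}

\begin{proof}
In a chart centered at the point, it is a finite combination of derivatives of the Dirac mass~\cite[Theorem~2.3.4]{Ho}, so its Fourier transform is a polynomial $P$. Finiteness of $\int_{\RR^3}|P(\zeta)|^2(1+|\zeta|^2)^{-s}d\zeta$ forces $P$ to be constant if $s=2$, and zero if $s=1$.
\end{proof}

\section{Analysis of the Laplacian on $1$-forms}\label{S.one}

Throughout this section $k>b$ is fixed. Let $g$ be smooth, and let $u$ be an eigenform with eigenvalue $\mu:=\mu_k(g)>0$. Suppose that $\mu_k(g+th)$ is the only eigenvalue inside $\gamma$ for small $t$. Then $u_t:=\Pi(g+th)u$ is an eigenform for it, with $u_0=u$. Both $u_t$ and $\mu_k(g+th)=\lan\De_{g+th}u_t,u\ran/\lan u_t,u\ran$ are smooth in $t$, and differentiating the eigenvalue equation gives
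\begin{equation}\label{lin}
(\De-\mu)\dot u=\dot\mu\,u-\dot\De u\,.
\end{equation}

\subsection{Simplicity of the eigenvalues}

\begin{theorem}\label{T.simple}
Every nonempty open set $\cV\subset\cG$ contains a smooth metric for which $\mu_k$ is simple.
\end{theorem}

\begin{proof}
Among the smooth metrics in $\cV$, choose $g$ so that the multiplicity $m$ of $\mu:=\mu_k(g)$ is least. For smooth $h$ and small $t$, the eigenvalue $\mu_k(g+th)$ lies inside $\gamma$ and has multiplicity at least $m$. By Lemma~\ref{L.pert} it is the only eigenvalue there, so~\eqref{lin} holds for every $u$ in the $\mu$-eigenspace $E$. Pairing~\eqref{lin} with $v\in E$ gives
\[
\int_MB\cdot T(u,v)=\dot\mu\,\lan u,v\ran\,,
\]
where $\dot\mu$ depends only on $B$.

Suppose that $m\geq2$, and take orthonormal $u,v\in E$, each of them closed or co-closed. Since $B$ is arbitrary,
\begin{equation}\label{nosplit}
T(u,u)=T(v,v)\,,\qquad T(u,v)=T(v,u)=0
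\end{equation}
at every point. If $T$ is extended complex bilinearly, the nonzero form $w:=u+iv$ therefore satisfies $T(w,w)=0$. There are three cases.

\emph{Both forms are closed.} Then $Cw=0$ and $d\de w=\mu w$, so $T(w,w)=0$ reads
\[
\mu\,w\otimes w=(\de w)^2g\,.
\]
The left side has rank at most $1$. Hence $\de w=0$ and $\mu w=d\de w=0$, a contradiction.

\emph{Both forms are co-closed.} Then $\de w=0$ and $C^2w=\mu w$, so
\[
Cw\otimes Cw=-\mu\,w\otimes w\,.
\]
On a ball where $w$ has no zeros, this gives $Cw=\pm i\sqrt\mu\,w$, and the sign is constant by continuity. Thus $C^2w=-\mu w$ on that ball, a contradiction.

\emph{One form, say $u$, is closed and the other is co-closed.} Put $f:=\de u$, so that $df=\mu u$ and $\int f^2=\mu$. The first equation in~\eqref{nosplit} reads
\[
f^2g=\mu\,u\otimes u+\mu\,v\otimes v+Cv\otimes Cv\,.
\]
Evaluating on $(u,u)$ shows that $f^2\geq\mu|u|^2$. Both sides have integral $\mu$, so they are equal everywhere. But at a maximum point of $f^2$ we have $f\neq0$ and $\mu u=df=0$, a contradiction.
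\end{proof}

\begin{remark}
If $Cu=\la u$ and $Cv=-\la v$, then $T(u,v)$ vanishes identically. This is the obstruction to a direct transversality argument for $\De$ that is pointed out in~\cite[Section~4]{EP12}. It does no harm above, because the diagonal terms in~\eqref{nosplit} are also used.
\end{remark}

\subsection{Zeros of the eigenforms}

Assume now that $g$ is smooth and that $\mu=\mu_k(g)$ is simple, with normalized eigenform $u$. Then~\eqref{lin} holds for every smooth $h$, and $\dot u=\dot u_h$ is linear in $h$.

\begin{lemma}\label{L.onto}
If $u(x)=0$, the covectors $\dot u_h(x)$ span $T_x^*M$.
\end{lemma}

\begin{proof}
Let $\xi\in T_x^*M$ be orthogonal to all of them. We must show that $\xi=0$.

Let $R:L^2\to H^2$ be the operator that inverts $\De-\mu$ on $u^\perp$ and annihilates $u$. As $H^2\subset C^0$, the functional $\psi\mapsto\xi\cdot(R\psi)(x)$ is represented by some $G\in L^2$. We have $\lan u,G\ran=0$ and, because $R(\De-\mu)\vp=\vp-\lan\vp,u\ran u$ and $u(x)=0$,
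\begin{equation}\label{green}
\lan(\De-\mu)\vp,G\ran=\xi\cdot\vp(x)\qquad\text{for all }\vp\in H^2\,.
\end{equation}
In particular, $G$ solves $\De G=\mu G$ away from $x$ and is smooth there. Taking $\vp=\dot u_h$ and using~\eqref{lin}, we find $\lan\dot\De u,G\ran=0$ for all $h$. Lemma~\ref{L.var}, applied to all $h$ supported away from $x$, then gives
\begin{equation}\label{TG}
T(u,G)=0\qquad\text{on }M\setminus\{x\}\,.
\end{equation}
We distinguish the two cases in~\eqref{type}.

\emph{The form $u$ is closed.} Equation~\eqref{TG} reads $u\odot d\de G=(\de u)(\de G)\,g$. The left side has rank at most $2$, so $(\de u)(\de G)=0$. The nontrivial eigenfunction $\de u$ is nonzero on a dense set, so $\de G\in H^{-1}$ is supported at $x$. By Lemma~\ref{L.point}, $\de G=0$. For every smooth function $f$, Equation~\eqref{green} now yields
\[
\xi\cdot df(x)=\lan d(\De-\mu)f,G\ran=0\,,
\]
and hence $\xi=0$.

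\emph{The form $u$ is co-closed.} Now $Cu=\la u$ with $\la^2=\mu$, and~\eqref{TG} reads $u\odot Q_\la G=0$, where $Q_\la:=\mu+\la C-d\de$. This operator is formally self-adjoint, and
\begin{equation}\label{factor}
Q_\la(C-\la)=(C-\la)Q_\la=\la(\De-\mu)\,.
\end{equation}
Since $u$ is nonzero on a dense set, $Q_\la G\in H^{-2}$ is supported at $x$. By Lemma~\ref{L.point}, it is the functional $\vp\mapsto\eta\cdot\vp(x)$ for some $\eta\in T_x^*M$. Evaluating it on $(C-\la)\vp$ and using~\eqref{factor} and~\eqref{green}, we obtain
\[
\eta\cdot(C\vp-\la\vp)(x)=\la\,\xi\cdot\vp(x)
\]
for every smooth $\vp$. The values $\vp(x)$ and $C\vp(x)$ can be prescribed independently, so $\eta=0$ and then $\xi=0$.
\end{proof}

\begin{theorem}\label{T.zeros}
Arbitrarily close to $g$ there are metrics for which $\mu_k$ is simple and its eigenform has only nondegenerate zeros.
\end{theorem}

\begin{proof}
By Lemma~\ref{L.onto} and the compactness of $u^{-1}(0)$, there are smooth tensors $h_1,\dots,h_N$ such that $\dot u_{h_1}(x),\dots,\dot u_{h_N}(x)$ span $T_x^*M$ at every zero $x$ of $u$. For small $a\in\RR^N$, set $g_a:=g+\sum a_jh_j$ and $u_a:=\Pi(g_a)u$. By Lemma~\ref{L.pert}, $\mu_k(g_a)$ is simple with eigenform $u_a$, and $F(a,x):=u_a(x)$ is of class $C^1$.

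The derivative $\partial_aF$ is onto at each zero of $F$ with $a=0$. As $M$ is compact, the same holds at each zero with $|a|<\varepsilon$, for some $\varepsilon>0$. These zeros thus form a $C^1$ manifold $\Sigma$ of dimension $N$. By Sard's theorem, which holds for $C^1$ maps between manifolds of equal dimension, the projection $\Sigma\to\RR^N$ has regular values $a$ arbitrarily close to $0$. The kernel of its differential at $(a,x)$ is $\{0\}\times\ker\nabla u_a(x)$, so for such $a$ all the zeros of $u_a$ are nondegenerate.
\end{proof}

\section{The Hodge Laplacian in all degrees}\label{S.Hodge}

\begin{proof}[Proof of Theorem~\ref{T.main}]
For $k>b$, let $\Ga_k$ be the set of $g\in\cG$ for which $\mu_k(g)$ is simple and its eigenform has only nondegenerate zeros. This set is open by Lemma~\ref{L.pert}, since having only nondegenerate zeros is a $C^1$-open condition. It is dense by Theorems~\ref{T.simple} and~\ref{T.zeros}. Hence $\Ga:=\bigcap_{k>b}\Ga_k$ is residual.

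Let $g\in\Ga$. Every nonzero eigenvalue on $1$-forms is some $\mu_k(g)$ with $k>b$, so it is simple and its eigenform $u$ has nondegenerate zeros. At a zero $x$ we have $du(x)=0$ by~\eqref{type}. Thus $\nabla u(x)$ is symmetric as well as invertible, and its eigenvalues are real and nonzero. This proves~(i).

For $\mu>0$, the map $f\mapsto df$ embeds the $\mu$-eigenspace on functions into the one-dimensional or trivial $\mu$-eigenspace on $1$-forms, and its image is orthogonal to the co-closed forms. This proves~(iii) and the simplicity of the nonzero scalar eigenvalues. The eigenvalue $0$ is simple because $M$ is connected. A nonconstant eigenfunction $f$ is Morse because $df$ has nondegenerate zeros, so~(ii) holds.

Finally, $*$ intertwines the Laplacians on $p$-forms and $(3-p)$-forms and preserves zero sets, which settles the degrees $2$ and $3$.
\end{proof}

\begin{remark}\label{R.nonor}
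The theorem remains true for nonorientable $M$. In this case $*$ identifies $2$- and $3$-forms with $1$- and $0$-forms twisted by the orientation line bundle. We therefore run the argument both for ordinary and for twisted $1$-forms, with $b$ the corresponding Betti number, and intersect the two residual sets. The operator $C$ is now defined only locally and up to sign, but $\De$ and $T$ are globally defined. The proof changes only in the two places where~\eqref{type} is used for a co-closed eigenform $u$.

The first is hyperbolicity. At a zero, $\nabla u(x)$ is traceless because $\de u=0$, and an invertible traceless real $3\times3$ matrix has no eigenvalue on the imaginary axis.

The second is the last case of Lemma~\ref{L.onto}. Orient a ball $V$ around $x$ and put $\la:=\sqrt\mu$, $u_\pm:=\frac12(u\pm\la^{-1}Cu)$ and $W_\pm:=Q_{\pm\la}G$. On $V\setminus\{x\}$ we have $Cu_\pm=\pm\la u_\pm$ and, by~\eqref{factor}, $CW_\pm=\pm\la W_\pm$. Equation~\eqref{TG} becomes
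\[
u_+\odot W_+=-u_-\odot W_-\,.
\]
Suppose these products are nonzero somewhere. By unique factorization of polynomials, $u_+$ is then a nonvanishing multiple of $u_-$ or of $W_-$ on some open set. This is impossible: there $\alpha\wedge d\alpha$ is positive for $\alpha=u_+$ and negative for $\alpha=u_-,W_-$, and its sign does not change when $\alpha$ is multiplied by a nonvanishing function. So both products vanish. By unique continuation, one of $u_\pm$ is nonzero on a dense subset of $V$, and the corresponding $W_\pm$ vanishes on $V\setminus\{x\}$. The proof now ends as before, with test forms supported in $V$.
\end{remark}

\end{document}
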